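\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\def\Q{{\mathbf Q}}\def\Z{{\mathbf Z}}\def\N{{\mathbf N}}
\def\B{{\mathbf B}}\def\BB{{\mathbb B}}
\def\G{{\mathscr G}}\def\E{{\mathscr E}}\def\cO{{\mathscr O}}
\def\dr{{\rm dR}}\def\hk{{\rm HK}}\def\st{{\rm st}}\def\nr{{\rm nr}}
\def\pet{{\text{\rm pro\'et}}}
\def\bdr{\B_{\dr}}\def\bst{\B_{\st}}\def\Bdr{\BB_{\dr}}\def\Bst{\BB_{\st}}
\def\Ainf{{\mathbb A}_{\inf}}
\def\rg{{\rm R}\Gamma}\def\wotimes{\widehat\otimes}
\def\Hom{{\rm Hom}}\def\Fil{{\rm Fil}}\def\Ker{{\rm Ker}\,}\def\rk{{\rm rk}\,}
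\def\uExt{\underline{\rm Ext}}\def\uHom{\underline{\rm Hom}}
\def\RHom{{\rm R}{\mathscr H}om}

\begin{document}
\title[De Rham slopes and the $C_{\st}$-conjecture]
{De Rham slopes and the $C_{\st}$-conjecture\\ for arbitrary smooth dagger varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez and Nizio{\l} proposed three comparison statements for the $p$-adic pro-\'etale and de Rham cohomologies of smooth dagger varieties. They proved them for varieties with finite dimensional de Rham cohomology and de Rham slopes $\geq 0$. The conjecture is now known to fail in general.

We remove the finiteness hypothesis from their theorem and prove a converse: for a partially proper variety, each of the three statements is equivalent to a slope condition. In infinite rank this condition contains a new requirement, which is not seen by finite rank quotients; we show that the conjecture does not pass to increasing unions. Finally, we recover the de Rham and Hyodo--Kato cohomologies of every smooth dagger variety from its pro-\'etale complex, with no hypothesis of finiteness or on slopes.
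\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a complete discretely valued extension $K$ of $\Q_p$ whose residue field is perfect and countable. Write $C$ for the completion of an algebraic closure $\overline K$ of $K$, $\G_K$ for the Galois group, and $F^{\nr}\subset\overline K$ for the maximal absolutely unramified subfield.

\subsection{The conjecture and its status}
For a smooth dagger variety $X$ over $C$, Colmez and Nizio{\l} proposed the following analogues of Fontaine's conjectures \cite[Conj.\,1.4, 1.6, 1.8]{CN2}.

\begin{conjecture}\label{conj}
{\rm (A)} For $i\leq r$, the following sequence is exact:
\begin{multline*}
0\to H^i_{\pet}(X,\Q_p(r))\to (H^i_{\hk}(X)\wotimes\bst^+)^{N=0,\varphi=p^r}\oplus H^i(F^r\rg_{\dr}(X/\bdr^+))\\
\to H^i_{\dr}(X/\bdr^+)\to 0.
\end{multline*}

{\rm (B)} If $X$ comes from a variety $X_K$ over $K$, then
\begin{align*}
H^i_{\dr}(X_K)^*&\simeq\Hom_{\G_K}(H^i_{\pet}(X,\Q_p),\bdr)&&\text{as filtered $K$-modules},\\
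H^i_{\hk}(X)^*&\simeq\Hom^{\rm sm}_{\G_K}(H^i_{\pet}(X,\Q_p),\bst)&&\text{as $(\varphi,N,\G_K)$-modules}.
\end{align*}

{\rm (C)} With morphisms of Topological Vector Spaces on the right,
\begin{align*}
\Hom_{\bdr^+}(H^i_{\dr}(X/\bdr^+),\bdr)&\simeq\Hom_{\rm TVS}({\mathbb H}^i_{\pet}(X,\Q_p),\Bdr),\\
\Hom_{F^{\nr}}(H^i_{\hk}(X),\bst)&\simeq\Hom_{\rm TVS}({\mathbb H}^i_{\pet}(X,\Q_p),\Bst).
\end{align*}
\end{conjecture}
All linear maps and duals are continuous, and the isomorphisms are meant to be the ones induced by the period map. A variety is {\em small} if its de Rham cohomology is finite dimensional. Each cohomology group then defines a vector bundle on the Fargues--Fontaine curve, whose slopes are the {\em de Rham slopes} of $X$. The main theorem of \cite{CN2} is the following.

\begin{theorem}[{\cite[Th.\,1.11]{CN2}}]\label{old}
Conjecture~\ref{conj} holds if $X$ is small and has de Rham slopes $\geq0$.
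\end{theorem}

\begin{remark}
(i) Among varieties that are not small, \cite{CN2} treats Stein varieties and, for (A), products of a proper and a Stein variety. For small varieties it also shows that (A) forces the slopes to be $\geq0$.

(ii) Colmez, Nizio{\l} and Shao \cite{CNS} showed that a non-constant family of elliptic curves over a small disc has a negative slope, so the conjecture is false. They note that (B) is a consequence of (A), referring to \cite[Ch.\,9]{CN2}; the argument there is for small varieties.

(iii) For compactly supported cohomology, a derived form of (B) was proposed in \cite{CGN} and proved by Colmez, Gilles, Li and Nizio{\l} \cite{CGLN} (the Hyodo--Kato part for small varieties). For usual cohomology, a derived statement is announced in \cite[\S\,1]{CNS} in the quasi-compact case. The partially proper case is left open in both papers, because of higher extensions of condensed Fr\'echet spaces.
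\end{remark}

\subsection{Results}
\subsubsection{Removing smallness}
In general $H^i_{\hk}(X)$ is a projective limit of $(\varphi,N)$-modules $M_n$ of finite rank, and the Hodge filtration is the image of a topological module $Z$ of cocycles. This image need not be closed. Let $U\subset Z$ be an ${\mathbf A}_{\inf}$-submodule. Keeping only the classes all of whose multiples come from $U$, one gets a smaller Hodge lattice for $M_n$, hence a vector bundle $\E_n(U)$. Set
$$\delta(U):=\sup\nolimits_n\big(-\deg\E_n(U)^{<0}\big)\in\N\cup\{\infty\},$$
where $\E^{<0}$ is the largest quotient of $\E$ with slopes $<0$ (see \S\,\ref{defect} for details).

\begin{definition}\label{def}
$X$ has {\em de Rham slopes $\geq0$} if, in every degree $i$:

$\bullet$ $\delta(Z)=0$;

$\bullet$ there is a sequence of submodules $U_s\subset Z$, tending to $0$, with $\delta(U_s)<\infty$.
\end{definition}
For small $X$ the second condition is automatic and the first is that of Theorem~\ref{old}. For partially proper $X$ the second condition says that $\delta(U)<\infty$ for every open $U$.

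\begin{theorem}\label{main}
Let $X$ be any smooth dagger variety over $C$.

{\rm (i)} Statement {\rm (A)} holds if and only if $X$ has de Rham slopes $\geq0$.

{\rm (ii)} In that case {\rm (C)} holds, and so does {\rm (B)} if $X$ is defined over $K$.

{\rm (iii)} Suppose that $X$ is partially proper, or that its Hodge filtration is closed. Then the first isomorphism of {\rm (B)}, or the first isomorphism of {\rm (C)}, implies that $X$ has de Rham slopes $\geq0$. Hence {\rm (A)}, {\rm (C)} and, over $K$, {\rm (B)} are equivalent.

{\rm (iv)} If the Hodge filtration is closed, the second condition of Definition~\ref{def} follows from the first.
\end{theorem}

\begin{remark}
(i) Over $K$, the condition $\delta(Z)=0$ means that $t_N(D)\leq t_H(D)$ for every finite rank quotient $D$ of the $(\varphi,N,\G_K)$-module $H^i_{\hk}(X)$, with the image filtration.

(ii) As an application, the whole of Conjecture~\ref{conj} holds for the product of any Stein variety with any variety covered by Theorem~\ref{old}, for example an algebraic one (Corollary~\ref{product}).
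\end{remark}

The second condition of Definition~\ref{def} is needed, and so is a hypothesis in Theorem~\ref{main}(iii).

\begin{theorem}\label{examples}
{\rm (i)} There is a smooth partially proper fourfold over $\Q_p$ for which {\rm (A)}, {\rm (B)} and {\rm (C)} all fail, although $\delta(Z)=0$ in every degree. It is an increasing union of open subvarieties that satisfy the hypotheses of Theorem~\ref{old}.

{\rm (ii)} There is a smooth dagger fivefold over $\Q_p$ for which {\rm (B)} holds and {\rm (A)} fails.
\end{theorem}

\subsubsection{Removing both hypotheses}
Let ${\mathbb R}_{\pet}(X,\Q_p)$ be the complex of sheaves on ${\rm Perf}_C$ defined by pro-\'etale cohomology. Let $\BB$ be the sheaf of functions on the relative curve $Y_{\rm FF}$. As in \cite{CGLN}, we replace $\Bst$ by $\BB_{\log}:=\BB[\log[p^\flat],\frac1t]$. For $?\in\{\dr,\log\}$, define the condensed group
$${\mathscr D}^i_?(X):=\uExt^{-i}({\mathbb R}_{\pet}(X,\Q_p),\BB_?).$$

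\begin{theorem}\label{derived}
Let $X$ be any smooth dagger variety over $C$.

{\rm (i)} The largest quasi-separated quotients of these groups have underlying modules
$${\mathscr D}^i_{\dr}(X)^{\rm sep}\simeq\Hom_{\bdr^+}(H^i_{\dr}(X/\bdr^+),\bdr),\qquad
{\mathscr D}^i_{\log}(X)^{\rm sep}\simeq H^i_{\hk}(X)^*\otimes\B_{\log}.$$
If $X$ is small, the ${\mathscr D}^i_?(X)$ are already quasi-separated.

{\rm (ii)} If $X$ is defined over $K$, the $\G_K$-invariants of the first module are $H^i_{\dr}(X_K)^*$, and the smooth vectors of the second are the $(\varphi,N,\G_K)$-module $H^i_{\hk}(X)^*$.

{\rm (iii)} If moreover $X$ is partially proper, the filtration of $\Bdr$ induces the filtration given by the dual of the filtered de Rham complex. That is, $\mu\in H^i_{\dr}(X_K)^*$ comes from a map to $t^j\Bdr^+[-i]$ if and only if it factors through a continuous linear form on $H^i(X_K,\Omega^{\leq -j})$.
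\end{theorem}
We do not claim that ${\mathscr D}^i_?(X)$ is quasi-separated in general. What we prove is that the higher extensions mentioned above make up exactly the kernel of the map to the quasi-separated quotient.

\subsection{Proofs}
The basic comparison theorem of \cite{CN1} reduces (A) to the surjectivity of a map $f$ onto a product of $\bdr^+$-modules of finite length. It reduces (B) and (C) to a computation of linear forms on $\Ker f$. Our criterion for surjectivity is a Banach--Colmez analogue of Eidelheit's theorem on maps onto a product of lines \cite{Ei}, and its proof borrows the Baire argument of De Wilde's theory of webs \cite{DW}.

The main step is Proposition~\ref{factor}: when $f$ is surjective, a linear form on $\Ker f$ factors, modulo any power of $t$, through a Banach--Colmez space attached to some $M_n$. Conversely, if $\delta(U)=\infty$ for an open $U$, then infinitely many independent linear forms are bounded on one neighbourhood of $0$. Their infinite sums contradict (B) and (C).

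Theorem~\ref{derived} rests on a vanishing theorem from \cite{CGLN} and on the action of the ring $\Q_p^{\N}$ on the unwanted Ext groups. The examples combine the elliptic family of \cite{CNS} with a $p$-adic version of Forn\ae ss's non-Stein union of Stein manifolds \cite{Fo}.

\subsubsection*{Notation and conventions}
Varieties are separated, taut, countable at infinity and finite dimensional. Outside Chapter~\ref{S5} we use the framework of \cite{CN2}: cohomology objects $\widetilde H^i$ lie in the left heart of locally convex $\Q_p$-vector spaces, and Vector Spaces are functors on separable sympathetic algebras $\Lambda$. Except for period rings, one letter denotes both a Vector Space and its $C$-points. A {\em specialization} is a map induced by a continuous $C$-algebra morphism $\Lambda\to C$; the norm of $\Lambda$ is the supremum over specializations \cite{CB}.

We put $A={\mathbf A}_{\inf}$ and $\B_k=\bdr^+/t^k$, write $\bdr/t^k$ for $\bdr/t^k\bdr^+$, and let $\xi$ generate the kernel of $A\to\cO_C$. Banach--Colmez spaces are called BC's. We use that their morphisms are strict, that taking $C$-points is faithful, and that decreasing sequences of BC's are stationary \cite[Rem.\,3.1, Rem.\,3.15]{CN2}.

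\section{Filtered $(\varphi,N)$-modules and the basic comparison theorem}
This chapter collects what we need in finite rank and turns Conjecture~\ref{conj} into a problem of linear algebra. Fix $r\geq1$.

\subsection{Finite rank}
Let $D$ be a $(\varphi,N)$-module over $F^{\nr}$ with slopes in $[0,r]$. Let $L\subset D\otimes\B_r$ be a submodule, with inverse image $\widetilde L\subset D\otimes\bdr^+$. Let $\E=\E(D,L)$ be the vector bundle attached to $(D,t^{-r}\widetilde L)$ in \cite[\S\,5.3]{CN2}. Define BC's $V$ and $h$ by
$$0\to V(D,L)\to(D\otimes\Bst^+)^{N=0,\varphi=p^r}\to(D\otimes\BB_r)/L\to h(D,L)\to0.$$
Then $V=t^rH^0(\E)$ and $h\simeq H^1(\E)$ \cite[Rem.\,5.16, Lemma 7.7]{CN2}. The slopes of $\E$ are $\geq-r$, since $\E\supset\E(D,0)$. By \cite[Th.\,8.2.10]{FF}, $\E$ is a sum of bundles $\cO(\lambda)$. These are globally generated if $\lambda\geq0$ and have no sections otherwise. Hence:
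\begin{enumerate}
\item[(F1)] $\dim h=-\deg\E^{<0}\leq r\cdot\rk\E^{<0}$, and ${\rm ht}\,h=-\rk\E^{<0}\leq0$.
\item[(F2)] $V$ spans a $\bdr$-subspace of $D\otimes\bdr$ of codimension $\rk\E^{<0}$.
\item[(F3)] If $h=0$, then $V$ generates $\widetilde L$ over $\bdr^+$ and $D\otimes\bst$ over $\bst$.
\end{enumerate}
We say that $(D,L)$ is {\em defined over $K$} if $D$ is a $(\varphi,N,\G_K)$-module and $\widetilde L=\sum_a\Fil^aD_K\otimes t^{r-a}\bdr^+$ for a filtration with $\Fil^0=D_K$ and $\Fil^{r+1}=0$.

\begin{lemma}\label{finite}
{\rm (i)} Every morphism $\BB_r\to\Bdr/t^k$ is $\bdr^+$-linear. If $a\leq b<k$, then $\Hom_{\G_K}(t^a\bdr^+/t^b,\bdr/t^k)=0$.

{\rm (ii)} If $h=0$, every morphism $V\to t^{-c}\Bdr^+/t^k$ is induced by an element of $D^*\otimes t^{-c-r}\bdr^+$.

{\rm (iii)} If $h=0$, $(D,L)$ is defined over $K$ and $k>r$, every element of $\Hom_{\G_K}(V,\bdr/t^k)$ is induced by an element of $D_K^*$.
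\end{lemma}
\begin{proof}
(i) A morphism from a BC to $\Bdr/t^k$ has poles of bounded order \cite[proof of Cor.\,3.18]{CN2}, so the first claim is \cite[Prop.\,3.17]{CN2}. For the second, twist to get $a=0$. The dense subspace $\overline K$ of $\B_b$ maps to the smooth vectors of $\bdr/t^k$, that is, to $\overline K$. So the image lies in $\B_k$, and $\Hom_{\G_K}(\B_b,\B_k)=0$ by \cite[Prop.\,2.14]{CN2}.

(ii) The functor $H^0$ is fully faithful on coherent sheaves with slopes $\geq0$ \cite[Th.\,1.2]{LB}. So the morphism comes from a linear map $\widetilde L\to t^{-c}\bdr^+/t^k$. Lift it to $t^{-c}\bdr^+$ and use $\widetilde L\supset D\otimes t^r\bdr^+$.

(iii) By \cite[Lemma 5.4]{CN2} there is a weakly admissible subfiltration with $\Fil^0=D_K$. Let $\widetilde L_1$ and $V_1$ correspond to it. Then $V/V_1=\widetilde L/\widetilde L_1$ is a sum of modules $t^a\bdr^+/t^b$ with $b\leq r$, so restriction to $V_1$ is injective by (i). Moreover $V_1\otimes\bdr^+=\widetilde L_1=\oplus_j t^{b_j}\bdr^+e_j$ for a basis $(e_j)$ of $D_K$ and integers $b_j\leq r$. Therefore
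$$\Hom_{\G_K}(V_1,\bdr/t^k)=\oplus_j(\bdr/t^{k-b_j})^{\G_K}e_j^*=D_K^*.\qedhere$$
\end{proof}

\begin{lemma}\label{spec}
Let $x\in\Bdr(\Lambda)/t^k$. If all specializations of $x$ lie in the image of $t^b\bdr^+$ (resp.\ $p^a\xi^bA$), then $x$ lies in the image of $t^b\Bdr^+(\Lambda)$ (resp.\ $p^a\xi^b\Ainf(\Lambda)$).
\end{lemma}
\begin{proof}
Let $y\,\xi^j$, with $y\in\Lambda$ and $j<k$, be the leading term of $x$. If $j<b$, all specializations of $y$ vanish, so $y=0$. In the second case, if $j\geq b$, they lie in $p^a\cO_C$, so $y\in p^a\cO_\Lambda$. Subtract a lift in $p^a\xi^j\Ainf(\Lambda)$ and repeat.
\end{proof}

\subsection{Infinite rank}\label{defect}
Let $(M_n)_{n\geq0}$ be a projective system of $(\varphi,N)$-modules with slopes in $[0,r]$, with surjective transition maps and $M_0=0$. Put
$$P_n=(M_n\otimes\bst^+)^{N=0,\varphi=p^r},\quad Q_n=M_n\otimes\B_r,\quad P=\varprojlim P_n,\quad Q=\varprojlim Q_n,$$
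and let $\iota:P\to Q$ be the natural map. Since $P_n\simeq(M_n\otimes\B_{\rm cris}^+)^{\varphi=p^r}$, the Dieudonn\'e--Manin theorem shows that $P_{n+1}\to P_n$ is a split surjection of BC's. A superscript $>n$ denotes the kernel of the projection to level $n$. We put $M^*=\varinjlim M_n^*$, and let ${\mathscr M}$ be the $t$-adic completion of $M^*\otimes\bdr^+$.

\begin{definition}
A {\em datum} consists of such a system and a continuous $\B_r$-linear map $\rho=(\rho_n):Z\to Q$. Here $Z$ is a closed submodule of a product $\prod_{a\geq1}N_a$ of complete locally convex $\B_r$-modules. Each $N_a$ has a basis of open $A$-submodules and is an increasing union of bounded $A$-submodules $N_{a,b}$, $b\in\N$.

The datum is {\em defined over $K$} if $\G_K$ acts compatibly and equicontinuously on $Z$, each $(M_n,\rho_n(Z))$ is defined over $K$, and each $\Ker\rho_n$ is topologically generated by equivariant images of modules $t^a\B_r$. We then put $M_K^*=\varinjlim M_{n,K}^*$.
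\end{definition}
We set $Z(\Lambda)=\BB_r(\Lambda)\wotimes_{\B_r}Z$ and
$$f=\iota-\rho:P\times Z\to Q,\qquad W=\Ker f.$$
Elements of ${\mathscr M}[\frac1t]$ define morphisms $W\to\Bdr$ through $P$.

For an $A$-submodule $U\subset Z$, let $L_n(U)=\bigcap_j\rho_n(p^jU)$. This is the largest $\Q_p$-subspace of $\rho_n(U)$, and it is a $\B_r$-module. Write $\E_n(U)$, $V_n(U)$, $h_n(U)$ for the objects attached to $(M_n,L_n(U))$. By (F1),
$$\delta(U)=\sup\nolimits_n\dim h_n(U),$$
which can only decrease when $U$ grows. A datum has {\em slopes $\geq0$} if it satisfies the two conditions of Definition~\ref{def}. Here $U_s$ tends to $0$ if every neighbourhood of $0$ contains almost all $U_s$.

\begin{lemma}\label{bounded}
The image of $U$ in $Q_n/L_n(U)$ is bounded.
\end{lemma}
\begin{proof}
We show that an $A$-submodule $J$ of a $\bdr^+$-module $T$ of finite length is bounded if it contains no $\Q_p$-line. We may assume $T=J[\frac1p]$. If $tT=0$, the gauge of $J$ is a norm on a finite dimensional $C$-vector space, and we are done. In general, $\xi J$ and $J\cap T[t]$ are bounded, by induction on the exponent of $T$. Let $J_0\subset J$ be finitely generated and span $T$. Then $\xi J_0$ is open in $tT$, so $p^a\xi J\subset\xi J_0$ for some $a$. Hence $p^aJ\subset J_0+(J\cap T[t])$.
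\end{proof}

\subsection{The datum of a variety}
Let $X$ be a smooth dagger variety over $C$ and let $i\leq r$. Exhaust $X$ by quasi-compact opens $X_n$ with $X_0=\emptyset$. Let $M_n$ be the image of $H^i_{\hk}(X_l)$ in $H^i_{\hk}(X_n)$ for $l\gg n$. By \cite[Prop.\,5.8, Prop.\,5.12]{CN1},
$$P=(H^i_{\hk}(X)\wotimes\bst^+)^{N=0,\varphi=p^r},\qquad H^i_{\dr}(X/\bdr^+)=\varprojlim M_n\otimes\bdr^+.$$
So the left-hand sides of (B) and (C) are $M_K^*$, $M^*$, ${\mathscr M}[\frac1t]$ and $M^*\otimes\bst$.

Put $\overline R=\rg_{\dr}(X/\bdr^+)/t^r$ and $\overline F=F^r\rg_{\dr}(X/\bdr^+)/t^r\rg_{\dr}(X/\bdr^+)$. We represent them by \v Cech complexes for a countable covering by dagger affinoids. Over $K$, $\overline F$ is the \v Cech complex of $(t^{\max(r-j,0)}\B_r\wotimes_K\Omega^j)_j$. Over $C$ one uses instead the de Rham complexes of the infinitesimal neighbourhoods in products of local $\B_r$-lifts (see \cite{Guo} and \cite[Ch.\,3]{CN1}). In both cases the terms are countable products of complete LB-spaces. If $X$ is partially proper we use a Stein covering, and the terms are Fr\'echet spaces.

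Let $Z$ be the module of $i$-cocycles of $\overline F$, and $\rho:Z\to H^i(\overline R)=Q$ the class map. This is a datum. Its image $\rho(Z)$ is the Hodge filtration $F^rH^i_{\dr}(X/\bdr^+)$ modulo $t^r$. Since $\BB_r(\Lambda)$ has a Banach basis over $\B_r$ \cite[\S\,4.1]{CN2}, $Z(\Lambda)$ is the module of cocycles over $\Lambda$.

Suppose that $X$ is defined over $K$. Choose a Banach basis of $\B_r$ over $K$ of the form $(t^ae_\nu)_{0\leq a<r,\,\nu\in\N}$, as in \cite[proof of Lemma 9.6]{CN2}. It gives $K$-linear topological decompositions, compatible with $\rho$,
\begin{equation}\label{decomp}
Z\simeq\bigoplus_{0\leq a<r}t^a\,C\wotimes_KZ_K^{r-a},\qquad Q\simeq\bigoplus_{0\leq a<r}t^a\,C\wotimes_KH^i_{\dr}(X_K),
\end{equation}
where $Z_K^j$ is the space of \v Cech $i$-cocycles of $\Omega^{\geq j}_{X_K}$. Thus $\Ker\rho_n$ is topologically generated by the modules $t^a\B_r\,z$, for $z\in Z_K^{r-a}$ with class $0$ in $M_{n,K}$, and likewise for $\Ker\rho$. So the datum is defined over $K$, and $M_{n,K}$ carries the image of the Hodge filtration.

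\begin{lemma}\label{reduction}
{\rm (i)} Statement {\rm (A)} holds for $(i,r)$ if and only if $f$ is surjective and open in degrees $i-1$ and $i$.

{\rm (ii)} For each of the four kinds of morphisms in {\rm (B)} and {\rm (C)}, morphisms out of $H^i_{\pet}(X,\Q_p(r))$ are the same as morphisms out of $W$, compatibly with the maps to $P$.
\end{lemma}
\begin{proof}
Put ${\rm HK}=[\rg_{\hk}(X)\wotimes\bst^+]^{N=0,\varphi=p^r}$. The basic comparison theorem (\cite{CN1}, see \cite[Prop.\,6.1]{CN2}) identifies $\rg_{\pet}(X,\Q_p(r))$, in degrees $\leq r$ and as a complex of Topological Vector Spaces, with the fiber of ${\rm HK}\to\rg_{\dr}(X/\bdr^+)/F^r$. This gives a long exact sequence made of the terms in (A). Since the target equals $\overline R/\overline F$, it also gives the exact sequence
$$H^{i-1}(\overline R)\to\widetilde H^i_{\pet}(X,\Q_p(r))\to P\oplus\widetilde H^i(\overline F)\to Q.$$
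The last map here and the last map in (A) have the same cokernel, namely the quotient by $P$ of the image of $Q$ in $\widetilde H^i(\overline R/\overline F)$. This is the cokernel of $f$ in the left heart, whence (i).

The sequence also identifies the cokernel of its first map with $W/d\overline F^{i-1}$. Both $H^{i-1}(\overline R)$ and $\overline F^{i-1}$ are topologically generated by images of modules $t^a\B_r$, equivariantly if $X$ is defined over $K$. By Lemma~\ref{finite}(i) they have no nonzero morphism to $\bdr$, hence none to $\bst$. This proves (ii).
\end{proof}

One passes from $\Q_p(r)$ to $\Q_p$ by dividing linear forms by $t^r$. The surjectivity of $f$ does not depend on the covering, nor on $r\geq\max(i,1)$ \cite[Rem.\,6.23]{CN2}. By the next proposition, the same is true of Definition~\ref{def}.

\section{The de Rham-to-pro-\'etale comparison theorem}
We prove parts (i) and (iv) of Theorem~\ref{main}. The first follows from Lemma~\ref{reduction} and the following more precise result.

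\begin{proposition}\label{surj}
For any datum, $f$ is surjective if and only if the slopes are $\geq0$. In that case there are closed $A$-submodules $Z=U_0\supset U_1\supset\cdots$ tending to $0$ ($\G_K$-stable if the datum is defined over $K$) and integers $0=m_0<m_1<\cdots$ with the following properties. Put $S_s=P^{>s}\times U_s$, and let $S_s(\Lambda)\subset P(\Lambda)\times Z(\Lambda)$ consist of the elements whose specializations all lie in $S_s$.

{\rm (a)} $Q^{>m_s}(\Lambda)\subset f(S_s(\Lambda))$ for all $\Lambda$.

{\rm (b)} For every neighbourhood $O$ of $0$ in $P\times Z$, the set $f(S_s\cap O)$ contains a neighbourhood of $0$ in $Q^{>m_s}$.

In particular, taking $s=0$, the map $f$ is open.
\end{proposition}
\begin{proof}
$\bullet$ {\em Necessity.} Let $f$ be surjective. Then $h_n(Z)=0$ for all $n$. Put
$$Z(b_1,\dots,b_s)=\{z\in Z:\ z_a\in N_{a,b_a}\text{ for }a\leq s\}.$$
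Since $Q$ is a Baire space, we can choose $b_1,b_2,\dots$ successively so that no $f(P\times Z(b_1,\dots,b_s))$ is meagre. The modules $U_s=p^sZ(b_1,\dots,b_s)$ tend to $0$. The closure of $f(P\times U_s)$ is an open subgroup of $Q$, so it contains some $Q^{>m}$. By Lemma~\ref{bounded}, this closure has bounded image in the Banach space $h_l(U_s)$, for every $l$. So the vector space $Q^{>m}$ maps to $0$ there, and $\delta(U_s)\leq\dim Q_m$.

$\bullet$ {\em Choice of $U_s$ and $m_s$.} Conversely, let the slopes be $\geq0$. Replace $U_s$ by the closure of the sum of all $U_{s'}$, $s'\geq s$, and of their Galois conjugates when the datum is defined over $K$. Put $U_0=Z$. The new sequence still tends to $0$, and $\delta(U_s)<\infty$.

Fix $s$. The maps $h_{l+1}(U_s)\to h_l(U_s)$ are surjective, so the dimensions are eventually constant. From then on the kernels are finite dimensional $\Q_p$-vector spaces, so the heights are nondecreasing. As they are $\leq0$ by (F1), the system $(h_l(U_s))_l$ is eventually constant. For $l\geq s$ put
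$$g_l=Q_l/(\iota P_l^{>s}+L_l(U_s)).$$
We have exact sequences $P_s\to g_l\to h_l(U_s)\to0$. The kernels of $P_s\to g_l$ form a decreasing, hence stationary, sequence of BC's. So $g_l$ is constant for $l\geq m_s$, with $m_s$ large enough, and therefore
\begin{equation}\label{level}
Q_l^{>m_s}\subset\iota P_l^{>s}+L_l(U_s)\quad\text{as BC's, for all }l\geq m_s.
\end{equation}
Since $\delta(Z)=0$, we can take $m_0=0$.

$\bullet$ {\em Proof of} (a). Let $y\in Q^{>m_s}(\Lambda)$ and $l=m_{s+1}$. As $L_l(U_s)$ is a $\Q_p$-subspace of $\rho_l(U_s)$, its $\Lambda$-points lie in $\rho_l(\Ainf(\Lambda)U_s)$. By \eqref{level} there is $e_s\in P^{>s}(\Lambda)\times\Ainf(\Lambda)U_s$ with $y-f(e_s)\in Q^{>m_{s+1}}(\Lambda)$. Repeat with $s+1,s+2,\dots$ The series $e_s+e_{s+1}+\cdots$ converges, by completeness, to a preimage of $y$ in $S_s(\Lambda)$.

$\bullet$ {\em Proof of} (b). We may take for $O$ the product of an open lattice of $P$ and an open $A$-submodule $U$. It contains $S_{s'}$ for some $s'\geq s$. So the group $f(S_s\cap O)$ contains $Q^{>l}$, with $l=m_{s'}$. Its image in $Q_l$ is the sum of the image of an open lattice of $P_l^{>s}$ and of $\rho_l(U_s\cap U)$. The latter is an $A$-module spanning $L'=\rho_l(U_s)[\frac1p]$, so it is open in $L'$. By strictness the sum is open in $\iota P_l^{>s}+L'$, which contains $Q_l^{>m_s}$.
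\end{proof}

The next corollary contains Theorem~\ref{main}(iv).

\begin{corollary}\label{closed}
Suppose that $\rho(Z)$ contains a closed $\B_r$-submodule $Z'$ of $Q$ whose images $Z'_n\subset Q_n$ satisfy $h(M_n,Z_n')=0$. Then the slopes are $\geq0$.
\end{corollary}
\begin{proof}
For the datum $Z'\hookrightarrow Q$ we have $\delta(Z')=0$ and $\delta(Z'\cap Q^{>s})\leq\dim Q_s$. By Proposition~\ref{surj}, $\iota P+Z'=Q$, so $f$ is surjective.
\end{proof}

\begin{corollary}\label{product}
If $X$ is small with de Rham slopes $\geq0$ and $Y$ is smooth and Stein, then $X\times Y$ has de Rham slopes $\geq0$.
\end{corollary}
\begin{proof}
We have $F^bH^b_{\dr}(Y/\bdr^+)=H^b_{\dr}(Y/\bdr^+)$. By the K\"unneth formula, the Hodge filtration of $X\times Y$ contains the closed submodule
$$\textstyle\bigoplus_{a+b=i}F^{r-b}H^a_{\dr}(X/\bdr^+)\otimes H^b_{\dr}(Y/\bdr^+).$$
At each finite level its vector bundle is a sum of tensor products of bundles with slopes $\geq0$, as in \cite[Th.\,8.1]{CN2}. Apply Corollary~\ref{closed}.
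\end{proof}

\section{Pro-\'etale-to-de Rham comparison theorems}
We now prove parts (ii) and (iii) of Theorem~\ref{main}. By Lemma~\ref{reduction} it suffices to study morphisms out of $W$, for an arbitrary datum.

\subsection{Factorization through finite level}
Assume that the slopes are $\geq0$, keep the notation of Proposition~\ref{surj}, and put $V_n=V_n(Z)$.

Let $\lambda$ be a continuous linear map from $W$ to $\bdr/t^k$ or to $\bst$. Then $\lambda(W\cap S_s)$ is bounded for some $s$. Indeed, the target is an LB-space, so it has an increasing fundamental sequence of bounded sets $T_s$. Elements $w_s\in W\cap S_s$ with $\lambda(w_s)\notin T_s$ would form a null sequence with unbounded image.

\begin{proposition}\label{factor}
Let $\lambda:W\to\bdr/t^k$ be continuous, linear and bounded on $W\cap S_s$. Put $m=m_s$.

{\rm (i)} If the datum is defined over $K$, $\lambda$ is equivariant and $k>r$, then $\lambda$ factors through a continuous equivariant map $V_m\to\bdr/t^k$.

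{\rm (ii)} If $\lambda$ is a morphism of Topological Vector Spaces, its reduction modulo $t^{k-r}$ factors through a morphism $V_m\to\Bdr/t^{k-r}$. On $C$-points, the values of this morphism are limits of values of $\lambda$.
\end{proposition}
\begin{proof}
We first extend $\lambda$ to $W'=f^{-1}(Q^{>m})$. Let $w\in W'$. By Proposition~\ref{surj}(a) there are $e_j\in p^jS_s$ with $f(e_j)=f(w)$. Then $w-e_j\in W$, and $e_j-e_{j'}\in p^j(W\cap S_s)$ for $j'\geq j$. So
$$\lambda'(w):=\lim\nolimits_j\lambda(w-e_j)$$
exists and does not depend on the choices. The map $\lambda'$ is linear, extends $\lambda$, and is equivariant if $\lambda$ is. It sends $W'\cap p^jS_s$ into the closure of $p^j\lambda(W\cap S_s)$. In particular it kills $P^{>m}$.

The map $\lambda'$ is continuous. Indeed, fix $j$ and an open lattice $O$ of $P\times Z$. If $w\in W'\cap O$ is close enough to $0$, Proposition~\ref{surj}(b) gives $e\in p^jS_s\cap O$ with $f(e)=f(w)$. Then $\lambda'(w)=\lambda(w-e)+\lambda'(e)$ with $w-e\in W\cap O$, and both terms are small for $O$ small and $j$ large.

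The projection $W'\to V_m$ is surjective and open, because $P\to P_m$ and $Z\to\rho_m(Z)$ are. Its kernel is $P^{>m}\times\Ker\rho_m$. In case (i), $\lambda'$ kills $\Ker\rho_m$ by Lemma~\ref{finite}(i), and we are done.

In case (ii), $\lambda(W\cap S_s)$ lies in the image of some $p^{-c}\xi^{-c}A$. By Lemma~\ref{spec}, $\lambda$ is then bounded on $W(\Lambda)\cap S_s(\Lambda)$ for all $\Lambda$. So the same limit defines $\lambda'$ on $W'(\Lambda)$, functorially in $\Lambda$. For $z\in\Ker\rho_m$, the map $b\mapsto\lambda'(0,bz)$ is a morphism $\BB_r\to\Bdr/t^k$, so it vanishes modulo $t^{k-r}$ by Lemma~\ref{finite}(i). Thus $\lambda'$ modulo $t^{k-r}$ kills the kernel of $W'\to V_m$ on $C$-points. By Lemma~\ref{spec} it does so on $\Lambda$-points. Since $W'(\Lambda)\to V_m(\Lambda)$ is surjective, this proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}\label{direct}
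An element of $V_{m_n}$ lifts to $f^{-1}(Q^{>m_n})$, and the lift can be moved into $W$ by an element of $S_n$. So the image of $W$ in $V_n$ contains that of $V_{m_n}$. By (F3), this image generates $\widetilde L_n(Z)$ over $\bdr^+$ and $M_n\otimes\bst$ over $\bst$. Hence, for $\mu\in M_n^*\otimes\bdr$,
\begin{gather}
\mu(W)\subset t^k\bdr^+\iff\mu(\widetilde L_n(Z))\subset t^k\bdr^+\ \Longrightarrow\ \mu\in M_n^*\otimes t^{k-r}\bdr^+,\label{gen1}\\
\mu(W)\subset\bst\ \Longrightarrow\ \mu\in M_n^*\otimes\bst.\label{gen2}
\end{gather}
Approximating an element of ${\mathscr M}$ modulo $t^k$ and using \eqref{gen1}, we see that a nonzero element of ${\mathscr M}[\frac1t]$ is nonzero on $W$. So the four natural maps are injective. We prove that they are surjective.

$\bullet$ {\em Statement} (B). Let $\lambda\in\Hom_{\G_K}(W,\bdr)$. For each $k>r$, Proposition~\ref{factor}(i) and Lemma~\ref{finite}(iii) give $\mu_k\in M_K^*$ with $\lambda\equiv\mu_k$ modulo $t^k$. By \eqref{gen1} the differences of the $\mu_k$ are divisible by $t$, hence are $0$. So $\lambda\in M_K^*$. Again by \eqref{gen1}, $t^{-r}\lambda$ has values in $t^j\bdr^+$ if and only if $\lambda$ kills $\Fil^{1-j}$. This identifies the filtrations.

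If $\lambda:W\to\bst$ is equivariant for an open subgroup of $\G_K$, the same argument over a finite extension gives $\lambda\in M^*\otimes\overline K$. By \eqref{gen2} and $\overline K\cap\bst=F^{\nr}$, we get $\lambda\in M^*$. Since $\varphi=p^r$ and $N=0$ on $P$, the map $\mu\mapsto t^{-r}\mu$ commutes with $\varphi$ and $N$.

$\bullet$ {\em Statement} (C). Let $\lambda:W\to\Bdr$ be a morphism. By Proposition~\ref{factor}(ii) with $k=r$, its polar part factors through a BC. So $\lambda$ has values in some $t^{-c}\Bdr^+$. For each $k$, the same proposition and Lemma~\ref{finite}(ii) give $\mu_k\in M^*\otimes t^{-c-r}\bdr^+$ with $\lambda\equiv\mu_k$ modulo $t^k$. By \eqref{gen1} the $\mu_k$ converge $t$-adically, so $\lambda\in{\mathscr M}[\frac1t]$.

If $\lambda$ comes from a morphism to $\Bst$, choose $s$ such that $\lambda(W\cap S_s)$ is bounded in $\bst$. This $s$ works for all $k$. So all $\mu_k$ lie in $M_{m_s}^*\otimes\bdr$, and so does $\lambda$. By \eqref{gen2}, $\lambda\in M^*\otimes\bst$.\qed

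\subsection{The converse}
We no longer assume that the slopes are $\geq0$. Theorem~\ref{main}(iii) follows from the next proposition. If $X$ is partially proper, take for $U_s$ a basis of neighbourhoods of $0$ in the Fr\'echet space $Z$. If the Hodge filtration is closed, use Corollary~\ref{closed}.

\begin{proposition}\label{converse}
Consider the map ${\mathscr M}[\frac1t]\to\Hom_{\rm TVS}(W,\Bdr)$ or, for a datum defined over $K$, the map $M_K^*\to\Hom_{\G_K}(W,\bdr)$. If it is injective, then $\delta(Z)=0$. If it is bijective, then $\delta(U)<\infty$ for every open $A$-submodule $U$.
\end{proposition}
\begin{proof}
In the Galois case we may shrink $U$ and assume it $\G_K$-stable. Let $J_n(U)\subset M_n^*\otimes\bdr$ be the annihilator of $V_n(U)$. By (F1) and (F2),
$$\dim_{\bdr}J_n(U)\geq\tfrac1r\dim h_n(U).$$
In the Galois case $J_n(U)$ is a $\G_K$-stable subspace of $M_{n,K}^*\otimes_K\bdr$. As $\bdr$ is a field with invariants $K$, it is spanned by elements of $M_{n,K}^*$. Since $W$ maps to $V_n(Z)$, the space $J_n(Z)$ kills $W$. This proves the first claim.

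Now suppose that $U$ is open and $\delta(U)=\infty$. Put $W_U=W\cap(P\times U)$, an open lattice of $W$. The map $P_n/V_n(U)\to Q_n/L_n(U)$ is a strict injection, and $W_U$ has bounded image in its target by Lemma~\ref{bounded}. So every element of every $J_n(U)$ is bounded on $W_U$.

The dimensions of the $J_n(U)$ are unbounded. We can therefore choose $\mu_1,\mu_2,\dots\in M^*\otimes\bdr^+$ that are bounded on $W_U$ and linearly independent modulo $t$; in the Galois case we take them in $M_K^*$. Multiplying by powers of $p$, we arrange that $\mu_j(W_U)\subset p^jA+t^j\bdr^+$. By Lemma~\ref{spec}, the same bound holds on the neighbourhood of $0$ in $W(\Lambda)$ formed by the elements with specializations in $W_U$. So, for $c=(c_j)$ in the Banach space $c_0$ of null sequences in $\Q_p$, the sum
$$\lambda_c=\textstyle\sum_jc_j\mu_j$$
is a morphism $W\to\Bdr^+$, equivariant in the Galois case. It depends continuously on $c$ for pointwise convergence. Assume that our map is bijective.

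In the Galois case, $c_0$ is the union of the closed subspaces $\{c:\lambda_c\in M_{n,K}^*\}$. By Baire's theorem one of them is $c_0$. Then all $\mu_j$ lie in one $M_{n,K}^*$, a contradiction.

In the other case, $H=\Hom_{\rm TVS}(W,\Bdr^+)$ is torsion-free and $t$-adically complete, and ${\mathscr M}[\frac1t]=H[\frac1t]$. The open mapping theorem over the $t$-adically valued field $\bdr$ gives $a\geq0$ with $t^aH\subset{\mathscr M}$. Let $\Gamma_n$ be the set of $c$ such that $t^a\lambda_c$ agrees on $W$, modulo $t^{2a+1}$, with an element of $M_n^*\otimes\bdr^+$. These subspaces cover $c_0$. They are closed, because a finite length submodule of a product of copies of $\B_{2a+1}$ is closed. So $\Gamma_n=c_0$ for some $n$. By Lemma~\ref{spec},
$$t^a\mu_j\in M_n^*\otimes\bdr^++t^{2a+1}H\subset M_n^*\otimes\bdr^++t^{a+1}{\mathscr M}\quad\text{for all }j.$$
Hence all $\mu_j$ lie in $M_n^*\otimes C$ modulo $t$, again a contradiction.
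\end{proof}

\section{A comparison theorem for all varieties}\label{S5}
We prove Theorem~\ref{derived}. In this chapter Vector Spaces are pro-\'etale sheaves of $\Q_p$-modules on ${\rm Perf}_C$. The value of $\uExt^b$ on an extremally disconnected set $\Pi$ is the Ext group over $\Pi\times{\rm Spa}\,C$.

\subsection{Three lemmas}
\begin{lemma}\label{vanish}
For every sheaf $J$ of $\BB_r$-modules, $\RHom(J,\BB_?)=0$.
\end{lemma}
\begin{proof}
By \cite[\S\,2]{CGLN} (compare \cite{ALB}), $\RHom(\BB_1,\Bdr)$ and $\RHom(\BB_1,\BB[\frac1t])$ vanish. This is proved over ${\mathbf C}_p$ and restricts to ${\rm Perf}_C$. The functor $\RHom(\BB_1,-)$ commutes with direct sums of sheaves, because $\BB_1=\cO^+[\frac1p]$ and the Mac Lane resolution of $\cO^+$ consists of free modules on quasi-compact quasi-separated objects. So it also kills $\BB_{\log}$. If $J$ is a $\BB_1$-module, adjunction gives
$$\RHom(J,\BB_?)=\RHom_{\BB_1}(J,\RHom(\BB_1,\BB_?))=0.$$
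The general case follows by d\'evissage.
\end{proof}

\begin{lemma}\label{ext}
Let $T=\Q_p^I$, with $I$ countable. Then $\uHom(T,\BB_?)$ is quasi-separated. For $b\geq1$, every morphism from $\uExt^b(T,\BB_?)$ to a quasi-separated condensed group is zero, and $\uExt^b(T,\BB_?)=0$ if $I$ is finite.
\end{lemma}
\begin{proof}
The first group embeds in the quasi-separated group $\B_?^I$. If $I$ is finite, the higher Ext groups are sums of cohomology groups of $\BB_?$ on $\Pi\times{\rm Spa}\,C$, and these vanish.

In general, the condensed ring $\Z_p^I$ acts on $T$, hence on $\uExt^b(T,\BB_?)$. An element with finite support acts on $T$ through a finite product, so it acts by $0$ on $\uExt^b$ for $b\geq1$. Let $\psi$ be a morphism to a quasi-separated group and let $x$ be a section over $\Pi$. The map $\Z_p^I\times\Pi\to\uExt^b(T,\BB_?)$ given by $a\mapsto ax$ vanishes on $\{a\}\times\Pi$ for a dense set of $a$. The zero locus of its composite with $\psi$ is closed, so it contains $\{1\}\times\Pi$. Thus $\psi(x)=0$.
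\end{proof}

\begin{lemma}\label{trivial}
If $0\leq\lambda\leq r$, then $\cO(\lambda)$ contains a trivial bundle with quotient supported at $\infty$ and killed by $t^r$.
\end{lemma}
\begin{proof}
Twisting by a multiple of $\infty$ reduces us to $r=1$. Put $\E=\cO(\lambda)$. Let $\E(-\infty)\subset\E'\subset\E$ have slopes $\geq0$, not all zero. Its part of slopes $>0$ is not contained in $\E(-\infty)$, whose slope is $\leq0$. So some surjection $\E'/\E(-\infty)\to C$ is nonzero on that part. The induced map $H^0(\E')\to C$ is surjective, since a nonzero morphism from a connected BC to $\BB_1$ is. Hence the kernel of $\E'\to C$ again has slopes $\geq0$. Start from $\E'=\E$ and iterate until the degree is $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{derived}}
Take $r>2\dim X$. The syntomic complexes for such twists live in degrees $\leq2\dim X+1$. So the geometrized comparison theorem \cite[Th.\,1.7]{CN1} gives a distinguished triangle
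\begin{equation}\label{triangle}
{\mathbb R}_{\pet}(X,\Q_p(r))\to{\mathbb{HK}}(X)\to{\mathbb{DR}}(X).
\end{equation}
Here ${\mathbb{HK}}$ and ${\mathbb{DR}}$ are the sheaf versions of ${\rm HK}$ and $\rg_{\dr}(X/\bdr^+)/F^r$. The complex ${\mathbb{DR}}(X)$ is bounded and its cohomology sheaves are $\BB_r$-modules. By Lemma~\ref{vanish}, ${\mathscr D}^i_?(X)\simeq\uExt^{-i}({\mathbb{HK}}(X),\BB_?)$, up to the twist by $t^r$.

$\bullet$ {\em Splitting ${\mathbb{HK}}(X)$.} Let $\breve F$ be the completion of $F^{\nr}$. Sending $\log[p^\flat]$ to $0$ gives
$${\mathbb{HK}}(X_n)\simeq[\rg_{\hk}(X_n)_{\breve F}\otimes_{\breve F}\BB^+_{\rm cris}]^{\varphi=p^r},$$
which depends functorially on the complex with Frobenius $\rg_{\hk}(X_n)_{\breve F}$. Isocrystals over $\breve F$ have no higher extensions. So in the homotopy category the tower of these complexes is the direct sum of the towers of their cohomology groups. The latter satisfy the Mittag-Leffler condition. Taking homotopy limits gives ${\mathbb{HK}}(X)\simeq\oplus_jP^j[-j]$, where $P^j$ is the space $P$ in degree $j$. Therefore
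$${\mathscr D}^i_?(X)\simeq\textstyle\bigoplus_{b\geq0}\uExt^b(P^{i+b},\BB_?).$$
The splitting is not canonical, but the projection to the term $b=0$ is.

$\bullet$ {\em Computing the terms.} In each degree, $P$ is the product of the kernels of $P_{n+1}\to P_n$. These are finite sums of spaces $H^0(\cO(\lambda))$ with $0\leq\lambda\leq r$. Apply Lemma~\ref{trivial} to each factor. We get a surjective system of finite dimensional $\Q_p$-subspaces $T_n\subset P_n$ with
\begin{equation}\label{lattice}
T_n\otimes\B_{\log}=M_n\otimes\B_{\log},\qquad M_n\otimes t^r\bdr^+\subset T_n\otimes\bdr^+\subset M_n\otimes\bdr^+,
\end{equation}
and such that, for $T=\varprojlim T_n$, the quotient $P/T$ is a $\BB_r$-module. By Lemma~\ref{vanish}, $\uExt^b(P,\BB_?)=\uExt^b(T,\BB_?)$. Lemma~\ref{ext} now shows that
$${\mathscr D}^i_?(X)^{\rm sep}=\uHom(P^i,\BB_?)=\uHom(T,\BB_?),$$
and that there are no other terms if $X$ is small.

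The ring $\B_?$ is an increasing union of Fr\'echet spaces. A morphism from $T$ sends each null sequence into one of them. As $T$ is metrizable, it sends all of $T$ into one of them, and it does so continuously by the closed graph theorem. A continuous map from $T$ to a space with a continuous norm factors through some $T_n$. This applies to the Fr\'echet subspaces of $\B_{\log}$ just considered and to each $t^{-c}\bdr^+/t^k$. By \eqref{lattice},
$$\Hom(T,\BB_{\log})=M^*\otimes\B_{\log},\qquad\Hom(T,\Bdr)={\mathscr M}[\tfrac1t].$$
This proves (i). Claim (ii) follows by naturality. Indeed, the smooth vectors of $\B_{\log}$ are $F^{\nr}$. In a basis of $M_K^*$, the module ${\mathscr M}[\frac1t]$ consists of the $t$-adically null sequences in $\bdr$, so its invariants are $M_K^*$.

$\bullet$ {\em The filtration.} Suppose that $\mu$ factors through a continuous form on $H^i(X_K,\Omega^{\leq-j})$. By the Hahn--Banach theorem over $K$, it comes from a continuous map from the \v Cech complex of $\Omega^{\leq-j}$ to $K[-i]$. After tensoring with $\Bdr^+$, this map sends $F^r$ into $t^{r+j}\Bdr^+[-i]$. Compose with the map from ${\mathbb R}_{\pet}(X,\Q_p(r))$ to $F^r$ and divide by $t^r$.

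Conversely, let $\mu$ come from a map ${\mathbb R}_{\pet}(X,\Q_p(r))\to t^{r+j}\Bdr^+[-i]$. It suffices to treat $-r<j\leq1$. Passing to cones in \eqref{triangle} gives a morphism $\nu:H^i({\mathbb{DR}}(X))\to\Bdr/t^{r+j}$ that agrees with $\mu$ on $P$. On $C$-points $\nu$ is $\bdr^+$-linear, by Lemma~\ref{finite}(i). It is continuous, because it is a map of condensed groups and the cocycles form a Fr\'echet space. By (F3), $P$ generates a dense submodule of $H^i_{\dr}(X/\bdr^+)$, so $\nu$ agrees with $\mu$ on this whole module.

Multiplication by $t^{r+j-1}$ maps the complex $\Omega^{\leq-j}$ to $(\Omega^\bullet\wotimes\bdr^+)/F^r$. Follow it by $\nu$ and by a continuous $K$-linear projection of $\bdr/t^{r+j}$ onto $Kt^{r+j-1}$. The result is a continuous form on $H^i(X_K,\Omega^{\leq-j})$ through which $\mu$ factors.\qed

\section{Two examples}
We prove Theorem~\ref{examples}. Here $K=\Q_p$, and $E$ denotes $\Q_p$ or $C$.

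\subsection{The construction}
Let $\Delta$ be either a point or the closed dagger unit disc with coordinate $u$. Let $\gamma_k\in\cO(\Delta)$, $k\geq1$, be polynomials, and put $\gamma_{-k}=-\gamma_k$. Assume that the graphs of the $\gamma_k$, $k\neq0$, are pairwise disjoint. Define $\Sigma$ by gluing the varieties
$$\Sigma_k=\{(u,x,w,v)\in\Delta\times{\mathbf A}^3:\ wv=x-\gamma_k(u)\}\simeq\Delta\times{\mathbf A}^2,\qquad k\neq0,$$
along their common open subset $\Sigma^\circ=\{w\neq0\}=\Delta\times{\mathbf A}^1\times{\mathbf G}_m$.

The union $\Sigma^{(n)}$ of the $\Sigma_k$ with $|k|\leq n$ is the hypersurface $wv=\prod_{0<|k|\leq n}(x-\gamma_k)$, and it is Zariski open in $\Sigma^{(n+1)}$. So $\Sigma$ is smooth, separated and taut. It is partially proper if $\Delta$ is a point.

The $\Sigma_k$ have the de Rham and Hyodo--Kato cohomology of a point, and $\Sigma^\circ$ has that of ${\mathbf G}_m$. By Mayer--Vietoris, the cohomology of $\Sigma$ lies in degrees $0$ and $2$, and $H^2(\Sigma)$ is the quotient of $\prod_kH^1({\mathbf G}_m)$ by the diagonal. The class of a sequence $(a_k)$ is represented by the \v Cech cocycle $(a_k-a_l)\frac{dw}w$. So $H^2(\Sigma)$ has Frobenius slope $1$ and is equal to its $\Fil^1$.

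\begin{lemma}\label{fil2}
The class of $(a_k)$ lies in $\Fil^2H^2_{\dr}(\Sigma_E)$ if and only if there is $G\in\cO((\Delta\times{\mathbf A}^1)_E)$ with $G(u,\gamma_k(u))=a_k$ for all $k$.
\end{lemma}
\begin{proof}
Given $G$, the form $(G-a_k)\frac{dw}w$ is regular on $\Sigma_k$. So $dG\wedge\frac{dw}w$ is a closed $2$-form on $\Sigma$, and its class is $(a_k)$, up to a sign that we ignore.

Conversely, let $\omega$ be a closed $2$-form, with primitives $\alpha_k$ on $\Sigma_k$. Contract $\alpha_k$ with the vector field $w\partial_w-v\partial_v$. Let $G_k(u,x)$ be the constant term of the Laurent expansion in $w$ of the result on $\Sigma^\circ$. The vector field vanishes at $w=v=0$, so $G_k$ vanishes on $x=\gamma_k$. The difference $G_1-G_k$ is constant, equal to the residue of the closed form $\alpha_1-\alpha_k$. Hence the class of $\omega$ is the sequence of values of $G_1$ on the graphs.
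\end{proof}

Let $Y$ be the total space of the Legendre family over an open disc so small that the Gauss--Manin connection is trivial. As in \cite[\S\,3]{CNS}, restriction to any rational fiber $Y_s$ is an isomorphism on cohomology. The Kodaira--Spencer map is nonzero, so there are two such fibers with distinct Hodge lines in $H^1_{\dr}(Y)$. The group $H^2(Y)$ has slope $1$ and is spanned by the class of the zero section, which lies in $\Fil^1$.

Let $\tau$ act on $\Sigma$ by $(u,x,w)\mapsto(u,-x,-w)$, exchanging $\Sigma_k$ and $\Sigma_{-k}$, and on $Y$ by $-1$. The action on $\Sigma$ is free. Put
$$X=(\Sigma\times Y)/\tau,\qquad X^{(n)}=(\Sigma^{(n)}\times Y)/\tau.$$
The cohomology of $X$ is the $\tau$-invariant part of $H^*(\Sigma)\otimes H^*(Y)$.

$\bullet$ {\em Even degrees.} The group $H^{2j}(X)$ is pure of slope $j$ and equal to its $\Fil^j$. By Corollary~\ref{closed} with $Z'=t^{r-j}Q$, the slopes are $\geq0$.

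$\bullet$ {\em Odd degrees.} The only nonzero group is $H^3(X)=H^2(\Sigma)^{\tau=-1}\otimes H^1(Y)$. It equals $\prod_{k\geq1}D$, where $D=H^1({\mathbf G}_m)\otimes H^1(Y)$ has rank $2$ and Frobenius slopes in $[1,2]$ with sum $3$. Let $\Phi_E\subset\prod_{k\geq1}E$ be the set of sequences that satisfy the condition of Lemma~\ref{fil2} once extended by $a_{-k}=-a_k$. Then, on $H^3_{\dr}(X_E)$,
\begin{equation}\label{fil3}
\Fil^1=H^3_{\dr}(X_E),\qquad\Fil^2=\Phi_E\otimes H^1_{\dr}(Y),\qquad\Fil^3=0.
\end{equation}
Cup products give the inclusions $\supset$. For the converse, restrict to $\Sigma\times Y_s$. The K\"unneth isomorphism is filtered there, because $Y_s$ is proper and its Hodge spectral sequence degenerates. Now intersect the filtrations obtained from two fibers with distinct Hodge lines.

Take $i=r=3$. Then $P=\prod_kP_D$ and $Q=\prod_kQ_D$, where $P_D$ and $Q_D$ are attached to $D$. By \eqref{decomp} and \eqref{fil3},
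$$\rho(Z)=t^2Q+t\,(\Phi_C\otimes H^1_{\dr}(Y)).$$
The bundle $\E(D,tQ_D)$ has slopes in $[0,1]$. The bundle $\E(D,t^2Q_D)$ has degree $-1$, so $h_D:=h(D,t^2Q_D)$ is a nonzero Banach space. We obtain
\begin{equation}\label{coker}
{\rm Coker}\,f={\rm Coker}\big(\Phi_C\otimes H^1_{\dr}(Y)\to\textstyle\prod_{k\geq1}h_D\big).
\end{equation}

\subsection{Proof of Theorem~\ref{examples}(i)}
Let $\Delta$ be a point and $\gamma_k=p^k$. Then $X$ is a partially proper fourfold. By polynomial interpolation, $\Phi_C$ surjects onto every finite product. So $\rho(Z)$ is dense in $tQ$, and $\delta(Z)=0$. The same computation shows that $\Fil^2H^3_{\dr}(X^{(n)})$ is the whole space, so the small varieties $X^{(n)}$ have de Rham slopes $\geq0$.

An entire function is bounded on the unit disc, so $\Phi_C$ consists of bounded sequences. By \eqref{coker}, $f$ is not surjective. By Theorem~\ref{main}, (A), (B) and (C) all fail.\qed

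\subsection{Proof of Theorem~\ref{examples}(ii)}
Let $\Delta$ be the dagger disc and, for $j\geq1$,
$$\gamma_{2j-1}=p^{-2j},\qquad\gamma_{2j}=p^{-2j}+1-pu^j.$$
Let $\Delta_\eta$ be the open disc of radius $\eta\in p^{\Q}$, with $1<\eta<p$. The graphs form a locally finite family in $\Delta_\eta\times{\mathbf A}^1$. The only ones that meet are those of $\gamma_{2j-1}$ and $\gamma_{2j}$, or of their negatives, for $\eta^j>p$.

A function on $\Delta\times{\mathbf A}^1$ converges for $|u|\leq\eta^2$, $|x|\leq1$, with some $\eta>1$. It also converges for $|u|\leq1$ and all $x$. By logarithmic convexity it converges on $\Delta_\eta\times{\mathbf A}^1$. Conversely, by Kiehl's Theorem~B \cite{Ki}, a locally constant function on the union of the graphs extends to the Stein space $\Delta_\eta\times{\mathbf A}^1$. Hence
$$\Phi_E=\{(a_k):\ a_{2j-1}=a_{2j}\text{ for }j\gg0\}.$$
By \eqref{coker}, $f$ is not surjective, so (A) fails. Statement (B) holds in degrees $\neq3$ by \S\,\ref{direct}. It remains to prove it in degree $3$.

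$\bullet$ {\em The map $\rho$ is open onto its image.} By \eqref{decomp} it suffices to check this for the cocycles of $\Omega^{\geq1}$ and $\Omega^{\geq2}$ over $C$. Taking cup products with fixed cocycles on $Y$ and averaging over $\tau$, we are reduced to finding small representatives on $\Sigma$. For $\Omega^{\geq1}$, the cocycles $(a_k-a_l)\frac{dw}w$ give a continuous section.

For $\Omega^{\geq2}$, the map $G\mapsto dG\wedge\frac{dw}w$ is continuous on functions that are constant on the graphs. Fix $R\in p^{\Q}$, and let $a\in\Phi_C$ vanish at the finitely many $k$ with $|\gamma_k|\leq R$. Choose $G$ on some $\Delta_\eta\times{\mathbf A}^1$ with these values, and let $1<\eta'<\eta$. On the polydisc $|u|\leq\eta'$, $|x|\leq R$, the function $G$ is a section of the ideal of the graphs. Global sections of this ideal are dense in its sections over the polydisc \cite{Ki}. So $G$ can be made arbitrarily small on the polydisc without changing $a$. Thus the image of any open lattice of cocycles contains all elements of $\Phi_C$ whose first few coordinates vanish. Being a lattice, it is open in $\Phi_C$.

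$\bullet$ {\em Conclusion.} It follows that $W/\Ker\rho$ is a topological subspace of $P$. Put $V_D=V(D,tQ_D)$. Then
$$\textstyle\bigoplus_kV_D\subset W/\Ker\rho\subset\prod_kV_D,$$
so $W/\Ker\rho$ is dense in the product. Equivariant maps to $\bdr$ kill $\Ker\rho$, by Lemma~\ref{finite}(i), and $\bdr$ is complete. So $W$ and $\prod_kV_D$ have the same equivariant maps to $\bdr$, for $\G_K$ and for its open subgroups.

Now $\prod_kV_D$ is the space $W$ of the datum $tQ\hookrightarrow Q$, which is defined over $K$ and has slopes $\geq0$. So \S\,\ref{direct} gives the first isomorphism of (B). The filtrations agree, because $\Fil^2$ and its closure have the same annihilator. Finally \eqref{gen2} holds, since the image of $W$ contains $\bigoplus_kV_D$, and the second isomorphism follows as in \S\,\ref{direct}.\qed

\end{document}
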